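\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\rd}{\,{\rm d}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}

\title{\bf Two-sided local smoothing effects\\ and Harnack inequalities for the\\
fast $p$\,-Laplacian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact condition on the initial datum for the local smoothing effect of
$\partial_tu=\Delta_pu$, in the whole range $1<p<2$ and in dimension $n\ge2$. To a measure and a
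ball we attach a time, defined through a Bessel capacity. A nonnegative local solution obeys an
absolute upper bound after that time and, up to constants depending only on $n$ and $p$, not before.
The main tool is a pointwise bound of the solution by the Wolff potential of its initial trace.

As consequences we obtain smoothing effects for measures in Morrey spaces, a characterization of
the initial traces of continuous solutions, and two-sided estimates for the $L^\infty$ norm and
for the extinction time.

We also prove a Harnack inequality whose constant is absolute once the capacitary time has
elapsed. In general the constant is a power of the supremum of the solution, and we find the
optimal power for $p<2n/(n+1)$.
\end{abstract}

\section{Introduction}

This paper concerns nonnegative local weak solutions of
\begin{equation}\label{PLE}
\partial_tu=\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u),\qquad 1<p<2,
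\end{equation}
in $Q_T=\Omega\times(0,T]$, where $\Omega\subseteq\RR^n$ is open and $n\ge2$. We ask which initial
data produce a bounded solution at a given place and time, and how large that solution is, when
nothing is known about its boundary values.

Let $p_c=2n/(n+1)$ and $r_c=n(2-p)/p$. Building on the work of DiBenedetto and Herrero \cite{DH},
Bonforte, Iagar and V\'azquez \cite{BIV} proved the \textsl{local smoothing effect}
\begin{equation}\label{BIV}
u(x_0,t)\le \frac{C}{t^{n\vartheta_r}}\Big[\int_{B_R(x_0)}u_0^r\Big]^{p\vartheta_r}
+C\Big(\frac t{R^p}\Big)^{\frac1{2-p}},\qquad \vartheta_r=\frac1{rp+(p-2)n},
\end{equation}
for local strong solutions, when $r\ge1$ and $r>r_c$. Estimates of $L^r$--$L^\infty$ type for
operators with measurable coefficients are in \cite{DGV}. For the Cauchy problem, smoothing and
extinction in Marcinkiewicz spaces are treated in \cite{V}; see \cite{BPQ} for recent sharp results
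in those spaces for $\partial_tu=\Delta u^m$ and its fractional version. All of these measure the
datum in a rearrangement invariant norm. In the very fast range $p\le p_c$ such conditions are
sufficient, but far from necessary. For instance, they exclude every singular measure, while we
shall see that the area measure of a sphere is smoothed instantly for all $p\in(1,2)$.

We replace the $L^r$ norm by a quantity $\cT(\mu,B)$, which depends on the datum $\mu$ in the ball
$B$ and has the dimension of a time. We prove an upper bound in terms of $\cT$, together with its
converse. The capacity that defines $\cT$ has two precedents. Pierre \cite{P} characterized the
admissible measure data for $\partial_tu=\Delta u^m$ by the null sets of the analogous capacity. That
equation can be tested by duality and has a monotone Newtonian potential, two tools that are missing
for \eqref{PLE}. Phuc and Verbitsky \cite{PV} used the capacity inequality that we need to characterize
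the solvability of elliptic equations such as $-\Delta_pv=v+\mu$. Our pointwise estimate is modelled
on the elliptic one of Kilpel\"ainen and Mal\'y \cite{KM}. Potential estimates for \eqref{PLE} with a
measure on the right-hand side were proved for $p>p_c$ by Liskevich and Skrypnik \cite{LS}.

For $p\le p_c$ the usual intrinsic Harnack inequality fails. The substitutes in \cite{BIV,DGV10,DGV}
have constants that depend on a ratio of $L^1$ and $L^r$ norms of the solution; see also \cite{FV}
and the survey \cite{DMV}. It is asked in \cite{BIV} how the supremum and the infimum are related
if absolute constants are required. Theorem \ref{thm.H} gives one such relation.

\medskip
\noindent\textbf{Organization of the paper.} The results are stated in Section \ref{sec.main}.
The proofs are arranged as follows.

\textsc{Mass and potential estimates.} In Section \ref{sec.mass} we show that a subsolution cannot
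concentrate mass in a small ball, however long we wait. Section \ref{sec.wolff} turns this into
the pointwise bound.

\textsc{Two-sided smoothing effect.} The main theorem is proved in Section \ref{sec.LSE}, and its
corollaries in Section \ref{sec.cor}.

\textsc{Harnack inequalities.} These are the subject of Section \ref{sec.H}.

\textsc{Panorama and tools.} Section \ref{sec.pan} describes what remains open. The Appendix states
the facts that we use from potential theory and from the theory of weak solutions.

\section{Statements of the main results}\label{sec.main}

\subsection{Solutions and the capacitary life time}

We use throughout the conjugate exponents
\[
s=\frac1{2-p},\qquad q=\frac1{p-1}.
\]
Constants $C,c>0$ depend only on $n$ and $p$, unless another dependence is mentioned. Measures are
nonnegative Radon measures, balls are open, and $\fint$ denotes a mean value.

A \emph{solution} is a local weak solution, that is, a function
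$u\in C((0,T];L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}((0,T];W^{1,p}_{\rm loc}(\Omega))$ that
satisfies \eqref{PLE} in distributions. It is not assumed to be bounded or strong. Sub- and
supersolutions are defined by the corresponding inequalities. We say that $u$ has \emph{initial trace}
$\mu$ if $\int u(t)\psi\to\int\psi\rd\mu$ as $t\to0$, for all $\psi\in C_c(\Omega)$.

For $0<R\le\infty$ let $G_R$ be the kernel of $(R^{-2}-\Delta)^{-p/2}$, and put
\[
\Cp_R(K)=\inf\big\{\|f\|_{L^s(\RR^n)}^s:\ f\ge0,\ G_R*f\ge1\text{ on }K\big\}.
\]
Thus $\Cp_1$ is the Bessel capacity of order $p$ and exponent $s$, and $\Cp_\infty$ is the Riesz capacity.

\begin{definition}
The \emph{capacitary life time} $\cT(\mu,B)\in[0,\infty]$ of a measure $\mu$ in a ball $B$ of radius $R$
is the least number $\cT$ such that
\[
\mu(K)\le \cT^{\frac1{2-p}}\,\Cp_R(K)\qquad\text{for all compact }K\subset B .
\]
\end{definition}

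By Appendix A1, $\cT(\mu,B)$ increases with $\mu$ and with $B$. If $p>p_c$, it is comparable to
$R^{p-n(2-p)}\mu(B)^{2-p}$, which is the critical time $t^*$ of \cite{BIV}. If $p<p_c$, one may replace
$\Cp_R$ by $\Cp_\infty$ at the cost of a constant. The change of variables
\begin{equation}\label{scaling}
\tilde u(x,t)=(R^p/t_0)^s\,u(x_0+Rx,t_0t)
\end{equation}
preserves \eqref{PLE}, and it gives $\cT(\tilde\mu,B_1)=\cT(\mu,B_R(x_0))/t_0$.

\subsection{Local smoothing effects}

Our main result is the following.

\begin{theorem}\label{thm.main}
Let $1<p<2$, let $u\ge0$ be a solution in $Q_T$ with initial trace $\mu$, let
$B_{2R}=B_{2R}(x_0)\subset\Omega$ and let $0<t\le T$. There is $C=C(n,p)$ with the following properties.
\begin{itemize}
\item[\rm(a)] If $t\ge C\,\cT(\mu,B_{2R})$, then
\[
\|u(t)\|_{L^\infty(B_R)}\le C\Big(\frac t{R^p}\Big)^{\frac1{2-p}}.
\]
\item[\rm(b)] Conversely, we always have
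\[
\cT(\mu,B_R)\le C\Big(t+R^p\,\|u(t)\|_{L^\infty(B_{2R})}^{2-p}\Big).
\]
\end{itemize}
Part {\rm(a)} holds for nonnegative subsolutions, and part {\rm(b)} for nonnegative supersolutions.
\end{theorem}

\noindent\textbf{Remarks.} (i) By (b), the conclusion of (a) forces $\cT(\mu,B_{R/2})\le C't$. So the
hypothesis of (a) is necessary, up to constants and the size of the ball.

\noindent(ii) Both parts pass to increasing limits of solutions and data. They therefore apply to the
solution of the Cauchy problem obtained by truncating any $0\le u_0\in L^1_{\rm loc}(\RR^n)$. For a
signed solution that takes its datum in $L^1_{\rm loc}$, part (a) applies to $u_+$ and $u_-$.

\medskip
Part (a) rests on an estimate that holds with no condition on the datum. The Wolff potential is
\[
\W^R\mu(x)=\int_0^R\Big(\frac{\mu(B_\rho(x))}{\rho^{n-p}}\Big)^{\frac1{p-1}}\frac{{\rm d}\rho}\rho .
\]

\begin{theorem}\label{thm.wolff}
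Let $1<p<2$ and let $u\ge0$ be a subsolution in $Q_T$ with initial trace $\mu$. For every $t\in(0,T]$,
almost every $x\in\Omega$ and every $R$ with $B_R(x)\subset\Omega$,
\begin{equation}\label{wolff}
u(x,t)\le \frac{C}{t^{\frac1{p-1}}}\,\W^R\mu(x)+C\Big(\frac t{R^p}\Big)^{\frac1{2-p}} .
\end{equation}
\end{theorem}

Theorem \ref{thm.main} contains \eqref{BIV}, and extends it to measures in Morrey spaces.

\begin{corollary}\label{cor.morrey}
Let $u$ be as in Theorem \ref{thm.wolff} and $B_R=B_R(x_0)\subset\Omega$. Suppose that
$\mu(B_R\cap B_\rho(x))\le A\rho^{n-\lambda}$ for all $x$ and $\rho$, where $0\le\lambda\le n$ and
$\lambda<p/(2-p)$. Then, with $C=C(n,p,\lambda)$,
\[
\|u(t)\|_{L^\infty(B_{R/2})}\le C\Big(\frac{A^p}{t^\lambda}\Big)^{\frac1{p-\lambda(2-p)}}
+C\Big(\frac t{R^p}\Big)^{\frac1{2-p}} .
\]
\end{corollary}

The choice $\lambda=n/r$, $A=C\|u_0\|_{L^r(B_R)}$ gives \eqref{BIV} in its full range. The choice
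$\lambda=1$ is allowed for every $p$, and it covers measures on hypersurfaces.

\subsection{Initial traces and extinction}

\begin{corollary}\label{cor.trace}
Put $\tau_\mu(x)=\lim_{\rho\to0}\cT(\mu,B_\rho(x))$.
\begin{itemize}
\item[\rm(i)] Let $u\ge0$ be a solution with initial trace $\mu$. Then $u(t)$ is bounded near $x$ if
$t>C\tau_\mu(x)$, and it is unbounded near $x$ if $t<\tau_\mu(x)/C$.
\item[\rm(ii)] A measure $\mu$ on $\RR^n$ is the initial trace of a continuous nonnegative solution in
$\RR^n\times(0,\infty)$ if and only if $\tau_\mu\equiv0$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor.ext}
Let $u\ge0$ be a solution in $\RR^n\times(0,\infty)$ with initial trace $\mu$.
\begin{itemize}
\item[\rm(i)] Let $\varrho(t)=\sup\{\rho>0:\cT(\mu,B_\rho(x))\le t\text{ for all }x\}$, with
$\sup\emptyset=0$. For all $t>0$,
\[
\Big(\frac t{\varrho(Ct)^p}\Big)^{\frac1{2-p}}\le\|u(t)\|_{L^\infty(\RR^n)}\le
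C\Big(\frac t{\varrho(t/C)^p}\Big)^{\frac1{2-p}} .
\]
\item[\rm(ii)] If $p<p_c$, the extinction time of $u$, finite or not, is comparable to
\[
\sup_{K\ \rm compact}\Big(\frac{\mu(K)}{\Cp_\infty(K)}\Big)^{2-p}.
\]
\end{itemize}
\end{corollary}

The lower bounds of \cite{BIV} involve the \emph{minimal life time} $T_m$. This is the extinction
time of the solution in $B_{3R}$ with zero boundary values and datum $u_0\chi_{B_R}$. We can identify it.

\begin{corollary}\label{cor.Tm}
For $1<p<2$ and $0\le u_0\in L^1(B_R)$ we have $c\,\cT(u_0,B_R)\le T_m\le C\,\cT(u_0,B_R)$.
\end{corollary}

\noindent\textbf{Remarks.} Let $p<p_c$. (i) By \eqref{iso} below,
$\cT(u_0,B)\le C\|u_0\|_{L^{r_c,\infty}(B)}^{2-p}$. Hence data in $L^{r_c}_{\rm loc}$, the endpoint excluded
from \eqref{BIV}, have $\tau_\mu\equiv0$.

\noindent(ii) It is not enough to test the capacity inequality on balls, and Corollary \ref{cor.morrey}
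has no analogue for $\lambda=ps$. Indeed, let $d=n-ps$ and let $\mu$ be the Hausdorff measure on a
self-similar Cantor set of dimension $d$. Then $\mu(B_\rho)\le C\rho^d=C'\Cp_\infty(B_\rho)$ for all
balls, but the set has zero capacity \cite[Theorem 5.1.9]{AH}. So $\mu$ is not the trace of a continuous
solution, and neither is any positive multiple of $\mu$.

\subsection{Harnack inequalities}

Put $\alpha=(n-p)/(p-1)$ if $p<p_c$. If $p\ge p_c$, fix any $\alpha>p/(2-p)$. Constants in this subsection
and in Section \ref{sec.H} may depend on $\alpha$.

\begin{theorem}\label{thm.H}
Let $u$ be a continuous solution in $B_{4R}(x_0)\times(0,T]$ with $0\le u\le M$. Then
\begin{equation}\label{harnack}
u(x_0,T)\le C\Big(1+\frac{M^{2-p}R^p}{T}\Big)^{\frac\alpha p}\ \max_{T/2\le t\le T}\ \inf_{B_R(x_0)}u(\cdot,t).
\end{equation}
For $p<p_c$ the exponent $\alpha/p$ cannot be lowered.
\end{theorem}

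Theorem \ref{thm.main} removes $M$ from this inequality.

\begin{corollary}\label{cor.H}
Let $u\ge0$ be a solution in $Q_T$ with initial trace $\mu$. Let $B_{6R}(x_0)\subset\Omega$, $\rho\le R$ and
$0<2t\le T$. If $t\ge C\,\cT(\mu,B_{2\rho}(x))$ for all $x\in B_{4R}(x_0)$, then
\[
u(x_0,2t)\le C\Big(\frac R\rho\Big)^{\alpha}\max_{t\le\tau\le2t}\ \inf_{B_R(x_0)}u(\cdot,\tau).
\]
In particular, for $t\ge C\,\cT(\mu,B_{6R}(x_0))$ the inequality holds with an absolute constant.
\end{corollary}

\noindent\textbf{Remark.} There is also a version with prescribed times. Let $u\ge0$ be continuous, with
datum $u_0\in L^1_{\rm loc}$, and let $\dist(x_0,\partial\Omega)>5R$. Theorem 2.2 of \cite{BIV} states that
$\inf_{B_R}u(t')\ge c\,(t'/R^p)^s(t^*/T_m)^{sq}$ for $t'<t^*=c\,R^{p-n(2-p)}\|u_0\|_{L^1(B_R)}^{2-p}$.
Combining it with Theorem \ref{thm.main}(a) and Corollary \ref{cor.Tm}, we get
\[
u(x_0,t)\le C\Big(\frac{t\,R^p}{t'\rho^p}\Big)^{s}\Big(\frac{\cT(u_0,B_R)}{t^*}\Big)^{sq}\inf_{B_R}u(t')
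\]
whenever $\rho\le R$, $t\ge C\,\cT(u_0,B_\rho)$ and $t'<t^*$. This is a forward, backward and elliptic
inequality in which no $L^r$ norm with $r>1$ appears.

\section{Local mass estimates for subsolutions}\label{sec.mass}

We fix the exponents
\[
\e=\frac{(p-1)(2-p)}{2(n+1)},\qquad a=p-1-\e,\qquad \gamma=(p-1)(1+\e),\qquad \beta=\frac{n+1}n .
\]
They satisfy $0<a<p-1<\gamma<1$, $\gamma-a=p\e\le\frac1{n+1}$ and $\gamma\le a\beta$. For $y\ge0$ put
\[
\Psi(y)=y^\gamma\chi_{\{y>1\}},\qquad g(y)=\big(y^{a/p}-2^{a/p}\big)_+ .
\]
Then $g(y)^p\le\Psi(y)\le y$, and
\begin{equation}\label{powers}
y^\gamma\le Cg(y)^p\,y^{\frac1{n+1}}\quad\text{and}\quad y^\gamma\le Cg(y)^{p\beta}\qquad\text{for }y>3 .
\end{equation}
We will change levels in the following way. If $y=(w-l)_+/\delta$ and $y'=(w-l-3\delta)_+/\delta'$ with
$\delta'\ge\delta/2$, then
\begin{equation}\label{levels}
\Psi(y')\le2y^\gamma\chi_{\{y>3\}} .
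\end{equation}

\subsection{An energy inequality}

Given a ball $B_\rho\Subset\Omega$, take a standard cutoff $\eta$ between $B_{\rho/2}$ and $B_\rho$, and let
$\varphi=\eta^{p/(1-\gamma)}$. Then $|\nabla\varphi|^p\varphi^{1-p}\le C\rho^{-p}\varphi^\gamma$. Write
\begin{equation}\label{sob}
E(y)=\fint_{B_{\rho/2}}\big(\rho^p|\nabla g(y)|^p+g(y)^p\big)\ \ge\ c\Big(\fint_{B_{\rho/2}}g(y)^{p\beta}\Big)^{1/\beta},
\end{equation}
where the inequality is that of Sobolev. When we speak of a subsolution on $\Omega\times[0,S]$, the
regularity in the definition is required on the closed time interval.

\begin{lemma}\label{lem.energy}
Let $w\ge0$ satisfy $\partial_tw-\Delta_pw\le f(x)$ on $\Omega\times[0,S]$, with $0\le f\in L^1_{\rm loc}(\Omega)$.
Let $l\ge0$, $\delta>0$ and $y=(w-l)_+/\delta$. Then
\begin{multline}\label{energy}
\sup_{0\le t\le S}\fint_{B_\rho}y\,\chi_{\{y>2\}}\varphi+\frac1{\delta^{2-p}\rho^p}\int_0^SE(y)\rd t\\
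\le\frac C\delta\fint_{B_\rho}\big(w(0)+Sf\big)+\frac C{\delta^{2-p}\rho^p}\int_0^S\!\fint_{B_\rho}\Psi(y)\varphi^\gamma\rd t .
\end{multline}
\end{lemma}

\begin{proof}
Let $h(y)=(1-y^{-\e})_+$ and $H(y)=\int_0^yh$. Then $0\le h\le1$, $H(y)\le y$, and $H(y)\ge cy$ for $y>2$.
Testing with $h(y)\varphi$, by means of Steklov averages, we get
\begin{multline*}
\delta\int H(y(t))\varphi+\e\delta^{p-1}\int_0^t\!\!\int_{\{y>1\}}y^{-1-\e}|\nabla y|^p\varphi\\
\le\int_{B_\rho}\big(w(0)+Sf\big)+\delta^{p-1}\int_0^t\!\!\int_{\{y>1\}}|\nabla y|^{p-1}|\nabla\varphi| .
\end{multline*}
By Young's inequality, the last integrand is at most
$\frac\e2y^{-1-\e}|\nabla y|^p\varphi+C\rho^{-p}y^\gamma\varphi^\gamma$. We absorb the first of these terms
and divide by $\delta|B_\rho|$. Since $|\nabla g(y)|^p\le y^{-1-\e}|\nabla y|^p\chi_{\{y>1\}}$ and
$g^p\le\Psi$, the lemma follows.
\end{proof}

\subsection{Mass in small balls}

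In the rest of this section and in the next one, $B_R(x_0)\subset\Omega$, $\rho_j=2^{-j}R$ and
$D_j=B_{\rho_j}(x_0)$.

\begin{lemma}\label{lem.mass}
Let $w\ge0$ be a subsolution of \eqref{PLE} on $\Omega\times[0,S]$. Put $m_i=\fint_{D_i}w(0)$ and
$\theta=(S/R^p)^s$. Then
\[
\sup_{0\le t\le S}\fint_{D_j}w(t)\le C\Big(\theta+\sum_{i=1}^{j-1}m_i\Big)\qquad\text{for all }j\ge2 .
\]
\end{lemma}

The case $j=2$ is an estimate of the type found in \cite{DH}. Applied directly in $D_j$, that estimate
would give the error $(S/\rho_j^p)^s$. What matters here is that the error stays equal to $\theta$ as $j\to\infty$.

\begin{proof}
\textbf{Step 1. The first ball.} Use \eqref{energy} in $D_1$ with $l=0$ and $\delta=\theta$. The number
$X=\sup_t\fint_{D_1}y\varphi$ is finite. By Jensen's inequality it satisfies $X\le2+Cm_1/\theta+CX^\gamma$.
As $\gamma<1$, we get $X\le C(1+m_1/\theta)$, which is the case $j=2$.

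\textbf{Step 2. The iteration.} Let $\kappa\in(0,1)$ and $L\ge1$ be constants to be chosen. Define
\[
l_2=0,\quad\delta_2=L(\theta+m_1),\qquad l_{j+1}=l_j+3\delta_j,\quad\delta_{j+1}=\frac{\delta_j}2+\frac{m_{j+1}}\kappa,
\]
\[
y_j=\frac{(w-l_j)_+}{\delta_j},\qquad Y_j=\frac1{\delta_j^{2-p}\rho_j^p}\int_0^S\!\fint_{D_j}\Psi(y_j)\rd t .
\]
By \eqref{levels}, \eqref{powers} and H\"older's inequality, at each time we have
\[
\fint_{D_{j+1}}\Psi(y_{j+1})\le C\Big(\fint_{D_{j+1}}g(y_j)^{p\beta}\Big)^{\frac1\beta}
\Big(\fint_{D_{j+1}}y_j\chi_{\{y_j>2\}}\Big)^{\frac1{n+1}} .
\]
We integrate in time and apply \eqref{sob} and \eqref{energy} in $D_j$. Since
$\delta_{j+1}^{2-p}\rho_{j+1}^p\ge\frac14\delta_j^{2-p}\rho_j^p$, this gives
\[
Y_{j+1}\le C_1\big(Y_j+m_j/\delta_j\big)^{1+\frac1{n+1}} .
\]
Fix $\kappa$ so that $C_1(2\kappa)^{1+1/(n+1)}\le\kappa$. By Step 1 and $\Psi(y)\le y$ we have $Y_2\le C/L$.
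Also $m_2\le2^nm_1$. So we can fix $L$ such that $Y_2\le\kappa$ and $m_2/\delta_2\le\kappa$. For $j\ge3$ we
have $m_j/\delta_j\le\kappa$ by construction. By induction, $Y_j\le\kappa$ for all $j$.

\textbf{Step 3. Conclusion.} The first term in \eqref{energy} is now bounded by a constant. Hence
\[
\sup_t\fint_{D_{j+1}}w(t)\le l_j+C\delta_j\le C\sum_{i=2}^j\delta_i\le C\Big(\theta+\sum_{i=1}^jm_i\Big).\qedhere
\]
\end{proof}

The B\'enilan--Crandall inequality \cite{BC} is not available for local solutions. However, the
scaling behind it allows us to move the supremum in time inside the integral.

\begin{lemma}\label{lem.max}
Let $u\ge0$ be a subsolution in $Q_T$ with initial trace $\mu$, and let $t\le T$. Let $u^*$ be the supremum
of $u(\cdot,\tau)$ over rational $\tau\in[t/2,t]$. Put $m_i=\mu(\overline{D_i})/|D_i|$ and $\theta=(t/R^p)^s$. Then
\[
\fint_{D_j}u^*\le C\Big(\theta+\sum_{i=1}^{j-1}m_i\Big)\qquad\text{for all }j\ge2 .
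\]
\end{lemma}

\begin{proof}
Take $0<t_0<t/4$, $S=t/2-t_0$, and finitely many times $\tau_k\in[t/2,t]$. The numbers
$\lambda_k=(\tau_k-t_0)/S$ lie in $[1,3]$. By homogeneity and (W1) of Appendix A2,
\[
w(x,\tau)=\max_k\ \lambda_k^{-s}\,u(x,t_0+\lambda_k\tau)
\]
is a subsolution on $\Omega\times[0,S]$. It satisfies $w(0)\le u(t_0)$ and $w(S)\ge3^{-s}\max_ku(\tau_k)$.
Apply Lemma \ref{lem.mass} and let $t_0\to0$, using $\limsup\int_{D_i}u(t_0)\le\mu(\overline{D_i})$.
The constant does not depend on the number of times $\tau_k$, so monotone convergence completes the proof.
\end{proof}

\section{The pointwise estimate. Proof of Theorem \ref{thm.wolff}}\label{sec.wolff}

Fix $t$, and let $f=qu^*$, which belongs to $L^1_{\rm loc}(\Omega)$ by Lemma \ref{lem.max}. By continuity in
$L^2_{\rm loc}$ we have $u(\tau)\le u^*$ a.e., for each $\tau\in[t/2,t]$. The idea is that a weighted
supremum of $u$ in time behaves like a subsolution of $-\Delta_pz\le f$.

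\medskip
\noindent\textbf{Step 1. A change of variables.} Fix $t'\in[3t/4,t)$. On $[t/2,t]$ let
$\zeta(\tau)=\min\{\tau-t/2,\ N(t-\tau)\}$, with $N$ so large that $\zeta(t')\ge t/4$. Define
\[
\sigma(\tau)=\int_{t/2}^\tau\zeta^{q-1},\qquad U(x,\sigma(\tau))=\zeta(\tau)^q\,u(x,\tau).
\]
Since $\zeta'\le1$ and $q(p-1)=1$, we have in the weak sense
\[
\partial_\sigma U=q\zeta'u+\zeta\,\partial_\tau u\le f+\zeta\Delta_pu=f+\Delta_pU .
\]
The function $U$ vanishes at both ends of its time interval. Its extension by zero is therefore
continuous in $L^2_{\rm loc}$, and satisfies $\partial_\sigma U-\Delta_pU\le f$ on $\Omega\times\RR$. Let $z$ be
the supremum of $U(\cdot,\sigma)$ over rational $\sigma$. By continuity, any other countable dense set of times
gives the same function a.e., and
\begin{equation}\label{zu}
(t/4)^q\,u(t')\le z\le t^qu^*\qquad\text{a.e.}
\end{equation}

\noindent\textbf{Step 2. A stationary energy inequality.} Let $(h_i)$ enumerate the rationals, and put
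$Z_k(x,\sigma)=\max_{i\le k}U(x,\sigma-h_i)$. As $f$ does not depend on time, (W1) gives
$\partial_\sigma Z_k-\Delta_pZ_k\le f$. Moreover $Z_k(\cdot,\sigma)\uparrow z$ a.e., for every $\sigma$. Apply
\eqref{energy} and \eqref{sob} to $Z_k$ on $[0,S]$, and multiply by $\delta^{2-p}\rho^p/S$. Let $k\to\infty$ by
monotone convergence, and then let $S\to\infty$. The initial term disappears, because $z\in L^1_{\rm loc}$.
With $y=(z-l)_+/\delta$ we are left with
\begin{equation}\label{ell}
\Big(\fint_{B_{\rho/2}}g(y)^{p\beta}\Big)^{1/\beta}\le C\fint_{B_\rho}\Psi(y)+\frac{C\rho^p}{\delta^{p-1}}\fint_{B_\rho}f .
\end{equation}

\noindent\textbf{Step 3. The Kilpel\"ainen--Mal\'y iteration.} Let $x_0$ be a Lebesgue point of $z$, and put
$b_j=\rho_j^p\fint_{D_j}f$. We claim that
\begin{equation}\label{KMz}
z(x_0)\le C\fint_{D_2}z+C\sum_{j\ge2}b_j^q .
\end{equation}
We may assume that $\fint_{D_2}z>0$ and that the sum is finite. For $\kappa\in(0,1)$ define
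\[
l_2=0,\quad\delta_2=\frac1\kappa\fint_{D_2}z+\Big(\frac{b_2}\kappa\Big)^q,\qquad
l_{j+1}=l_j+3\delta_j,\quad\delta_{j+1}=\frac{\delta_j}2+\Big(\frac{b_{j+1}}\kappa\Big)^q,
\]
and $Y_j=\fint_{D_j}\Psi((z-l_j)_+/\delta_j)$. Then $Y_2\le\kappa$ and $b_j\le\kappa\delta_j^{p-1}$. By
\eqref{levels}, \eqref{powers} and \eqref{ell}, we have $Y_{j+1}\le C_2(Y_j+\kappa)^\beta$. If
$C_2(2\kappa)^\beta\le\kappa$, it follows that $Y_j\le\kappa$ for all $j$.

Let $l_\infty=3\sum\delta_j$. Since $l_j+\delta_j\le l_\infty$, we obtain
$|\{z>l_\infty\}\cap D_j|\le\kappa|D_j|$ for all $j$. If $z(x_0)>l_\infty$, this set would have density one
at $x_0$. Hence $z(x_0)\le l_\infty$, which gives \eqref{KMz}.

\medskip
\noindent\textbf{Step 4. Summation.} Let $m_i$ and $\theta$ be as in Lemma \ref{lem.max}, and put
$\omega_i=\rho_i^pm_i$. Then $\sum_{i\ge1}\omega_i^q\le C\W^R\mu(x_0)$, and Lemma \ref{lem.max} gives
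\[
b_j\le C\rho_j^p\theta+C\sum_{i=1}^{j-1}2^{-p(j-i)}\omega_i .
\]
Note that $(R^p\theta)^q=t^q\theta$. Young's inequality for convolutions in $\ell^q$ yields
$\sum b_j^q\le Ct^q\theta+C\W^R\mu(x_0)$. Next, $m_1\le\theta+\theta(m_1/\theta)^q=\theta+(R^pm_1/t)^q$. So
\eqref{zu} and Lemma \ref{lem.max} give the same bound for $\fint_{D_2}z$. By \eqref{KMz} and \eqref{zu},
\[
u(x_0,t')\le Ct^{-q}\,\W^R\mu(x_0)+C\theta
\]
for all admissible $R$, and for all $x_0$ outside a null set that does not depend on $R$. Finally, let
$t'\uparrow t$ along a sequence for which $u(t')\to u(t)$ a.e. \qed

\section{The two-sided smoothing effect. Proof of Theorem \ref{thm.main}}\label{sec.LSE}

We write $G=G_1$ and $\Cp=\Cp_1$. For a measure $\nu$ on $\RR^n$, let $[\nu]$ be the least constant such that
$\nu(K)\le[\nu]\Cp(K)$ for all compact sets $K$.

\subsection{The upper bound}

We have $q>1$ and $\sum_{j\ge0}2^{j(n-p)}\chi_{B_{2^{-j}}}\le CG$. Therefore
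\[
\W^1\nu(x)\le C\Big(\sum_{j\ge0}2^{j(n-p)}\nu(B_{2^{-j}}(x))\Big)^q\le C\,(G*\nu)(x)^q .
\]
The theorem of Maz'ya and Verbitsky, (P1) in Appendix A1, then gives
\begin{equation}\label{Wcap}
[\W^1\nu\rd x]\le C[\nu]^q .
\end{equation}
So Theorem \ref{thm.wolff} improves $[\,\cdot\,]$ by the power $q>1$, and we can iterate.

By \eqref{scaling} we may assume that $x_0=0$, $2R=1$ and $t=1$. Put
\[
R_j=\tfrac12(1+2^{-j}),\qquad t_j=1-4^{-j},\qquad k_0=0,\quad k_{j+1}=k_j+C_32^{-j}.
\]
Let $\nu_0=\mu|_{B_1}$, so that $[\nu_0]=\cT(\mu,B_1)^s$. For $j\ge1$ let
$\nu_j=(u(t_j)-k_j)_+\chi_{B_{R_j}}\rd x$.

The function $(u-k_j)_+$ is a subsolution, and its trace at time $t_j$ equals $\nu_j$ in $B_{R_j}$. We apply
Theorem \ref{thm.wolff} to it on $(t_j,t_{j+1}]$, with radius $R_j-R_{j+1}=2^{-j-2}$. The last term in
\eqref{wolff} is then a constant times $(4^{-j}2^{jp})^s=2^{-j}$, and we take this constant as $C_3$. We obtain
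\[
(u(t_{j+1})-k_{j+1})_+\le C\,4^{qj}\,\W^1\nu_j\qquad\text{a.e. in }B_{R_{j+1}} .
\]
By \eqref{Wcap}, $[\nu_{j+1}]\le C\,4^{qj}[\nu_j]^q$. Since $q>1$, there is $c_0=c_0(n,p)>0$ such that
$[\nu_0]\le c_0$ implies $[\nu_j]\to0$. In that case
\[
\int_{B_{1/2}}(u(t_j)-2C_3)_+\le[\nu_j]\,\Cp(\overline{B_{1/2}})\longrightarrow0 .
\]
As $u(t_j)\to u(1)$ in $L^2_{\rm loc}$, we conclude that $u(1)\le2C_3$ a.e.\ in $B_{1/2}$. This proves (a). \qed

\subsection{The converse}

We may assume that the right-hand side of (b) is finite. By \eqref{scaling} we reduce to the case
\[
x_0=0,\qquad R=1,\qquad t\le1,\qquad u(t)\le1\ \text{ a.e.\ in }B_2 .
\]
We have to show that $\mu(K)\le C\Cp(K)$ for compact $K\subset B_1$.

\medskip
\noindent\textbf{Step 1. A smaller solution.} Take $\psi\in C_c(B_1)$ with $0\le\psi\le1$, and $t_0\in(0,t)$.
Let $v$ solve \eqref{PLE} in $B_{3/2}\times(t_0,t]$, with zero lateral values and $v(t_0)=\psi u(t_0)$.
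Extend it by zero. By (W2), $0\le v\le u$ in that cylinder and $\int v(\tau)\le m:=\int\psi u(t_0)$. Put
\[
F=v(t)^\gamma+\int_{t_0}^tv(\tau)^\gamma\rd\tau .
\]
Minkowski's inequality gives $\|F\|_{1/\gamma}\le2m^\gamma$. Since $1/\gamma>1$, the Hardy--Littlewood maximal
function $F^\star$ satisfies
\begin{equation}\label{HL}
\int_{\RR^n}(F^\star)^{1/\gamma}\le Cm .
\end{equation}

\noindent\textbf{Step 2. The flux out of a ball.} Let $\rho\le1/8$, and let $B_\rho=B_\rho(x)$ be a ball that
meets $B_1(0)$. Then $B_{3\rho}(x)\subset B_{3/2}(0)$. Put $\Lambda=F^\star(x)^{1/\gamma}$. By H\"older's
inequality and $t-t_0\le1$,
\begin{equation}\label{means}
\fint_{B_{3\rho}}v(t)^b\le\Lambda^b,\qquad\int_{t_0}^t\!\fint_{B_{3\rho}}v^b\le\Lambda^b\qquad\text{for }0<b\le\gamma .
\end{equation}
Let $\eta$ be a cutoff between $B_{2\rho}$ and $B_{3\rho}$, and let $\delta>0$. Test the equation with
$(v+\delta)^{-\e}\eta^p$. The term at time $t_0$ has the favourable sign, and Young's inequality gives
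\[
I_\delta:=\int_{t_0}^t\!\!\int_{B_{2\rho}}\frac{|\nabla v|^p}{(v+\delta)^{1+\e}}
\le C\int_{B_{3\rho}}(v(t)+\delta)^{1-\e}+\frac C{\rho^p}\int_{t_0}^t\!\!\int_{B_{3\rho}}(v+\delta)^a .
\]
Since $v(t)\le1$, we have $v(t)^{1-\e}\le v(t)^a$. So \eqref{means} gives
$\limsup_{\delta\to0}I_\delta\le C\rho^{n-p}\Lambda^a$. We apply H\"older's inequality, let $\delta\to0$, and use
$a(p-1)+\gamma=p(p-1)$:
\[
\int_{t_0}^t\!\!\int_{B_{2\rho}}|\nabla v|^{p-1}\le\limsup_{\delta\to0}\ I_\delta^{\frac{p-1}p}
\Big(\int_{t_0}^t\!\!\int_{B_{2\rho}}(v+\delta)^\gamma\Big)^{\frac1p}\le C\rho^{n-p+1}\Lambda^{p-1}.
\]
Now test the equation with a cutoff between $B_\rho$ and $B_{2\rho}$. Using $v(t)\le v(t)^{p-1}$, we get
\[
\int_{B_\rho}v(t_0)\le\int_{B_{2\rho}}v(t)+\frac C\rho\int_{t_0}^t\!\!\int_{B_{2\rho}}|\nabla v|^{p-1}
\le C\rho^{n-p}\Lambda^{p-1}.
\]
The final bound is trivial for balls that do not meet $B_1(0)$. Hence the fractional maximal function $\M$ of
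(P2) satisfies $(\M v(t_0))^q\le C(F^\star)^{1/\gamma}$ in $\RR^n$.

\medskip
\noindent\textbf{Step 3. Passing to the capacity.} By (P2) and \eqref{HL},
\[
\|G*(\psi u(t_0))\|_q^q\le C\int\psi u(t_0).
\]
Let $t_0\to0$. The lower semicontinuity of $G$ and Fatou's lemma give $\|G*(\psi\mu)\|_q^q\le C\int\psi\rd\mu$.
Letting $\psi$ decrease to $\chi_K$, we obtain $\|G*(\mu|_K)\|_q^q\le C\mu(K)$. By (P3),
$\mu(K)\le C\Cp(K)$. This proves (b). \qed

\section{Morrey data, initial traces and extinction}\label{sec.cor}

\noindent\textbf{Proof of Corollary \ref{cor.morrey}.} We first show that
\begin{equation}\label{Tmorrey}
\cT(\mu,B_\rho(x))^s\le CA\rho^{ps-\lambda}\qquad\text{whenever }B_\rho(x)\subset B_R .
\end{equation}
By scaling we may take $\rho=1$. Let $\nu=\mu|_K$, with $K\subset B_1(x)$ compact. By Fubini's theorem,
\[
\|\M\nu\|_q^q\le C\sum_{j\ge3}2^{j(n-p)q}\int\nu(B_{2^{-j}}(\xi))^q\rd\xi
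\le CA^{q-1}\mu(K)\sum_{j\ge3}2^{-j(q-1)(ps-\lambda)} .
\]
The series converges, so (P2) and (P3) give \eqref{Tmorrey}. Now take
$\rho=\min\{R/2,\ (ct^s/A)^{1/(ps-\lambda)}\}$ with $c$ small. Theorem \ref{thm.main}(a) applies in $B_\rho(x)$
for each $x\in B_{R/2}$. It gives $u(t)\le C(t/\rho^p)^s$ in $B_{R/2}$, which is the stated bound. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor.trace}.} Part (i) follows from Theorem \ref{thm.main} by taking
$R$ small, and it implies the necessity in (ii).

For the sufficiency, let $\mu_k$ be the mollification of $\mu|_{B_k(0)}$ at scale $1/k$. Let $u_k$ be the
bounded solution of the Cauchy problem with datum $\mu_k$. Capacity is translation invariant, so
$\cT(\mu_k,B_\rho(x))\le\cT(\mu,B_{2\rho}(x))$ for $k>1/\rho$. By Theorem \ref{thm.main}(a) and
$\tau_\mu\equiv0$, the $u_k$ are uniformly bounded on compact subsets of $\RR^n\times(0,\infty)$. By (W3), a
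subsequence converges locally uniformly to a continuous solution $u$.

It remains to identify the trace of $u$. Let $B$ be a ball. Lemma \ref{lem.mass}, and Lemma \ref{lem.energy} with
$w=u_k+2$, $l=0$ and $\delta=1$, give
\[
\sup_{t\le1}\int_Bu_k(t)+\int_0^1\!\!\int_B|\nabla u_k|^p(u_k+2)^{-1-\e}\le C_B
\]
uniformly in $k$. By H\"older's inequality, $\int_0^t\int_B|\nabla u_k|^{p-1}\le C_Bt^{1/p}$ for $t\le1$. Hence
$|\int u_k(t)\psi-\int\psi\rd\mu_k|\le C_\psi t^{1/p}$ for $\psi\in C_c^\infty$. We let $k\to\infty$ and then
$t\to0$. The local mass bound extends the conclusion to $\psi\in C_c$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor.ext}.} For the upper bound in (i), apply Theorem
\ref{thm.main}(a) in all balls with $2R<\varrho(t/C)$. For the lower bound, suppose that $N=\|u(t)\|_\infty$ is
finite. If $R^pN^{2-p}\le t$, part (b) gives $\cT(\mu,B_R(x))\le Ct$ for all $x$. Thus
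$\varrho(Ct)^p\ge tN^{p-2}$, as claimed.

By (i), the extinction time is comparable to $\sup_B\cT(\mu,B)$. For $p<p_c$, this is comparable to the
quantity in (ii), by (P4). \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor.Tm}.} Let $v$ be the solution that defines $T_m$, and write
$\cT=\cT(u_0,B_R)$. As $v$ is the increasing limit of the solutions with data $\min\{u_0,k\}$, we may assume
that $u_0$ is bounded and not zero. Theorem \ref{thm.main}(b) at $t=T_m$ gives $\cT\le CT_m$.

Conversely, the extension of $v$ by zero is a subsolution in $\RR^n$, and
$\cT(u_0\chi_{B_R},B_{6R})\le C\cT$ by (P4). So at time $t_1=C\cT$ we have $v(t_1)\le N:=C(t_1/R^p)^s$ in $B_{3R}$.
The function $X=2-(|x-x_0|/3R)^{p/(p-1)}$ satisfies $1\le X\le2$ and $-\Delta_pX=cR^{-p}$ in $B_{3R}$. Hence
$N(1-(t-t_1)/t_2)^sX$ is a supersolution for $t_1<t<t_1+t_2$, provided that $t_2=CN^{2-p}R^p$ with $C$ large.
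By comparison, $T_m\le t_1+t_2\le C\cT$. \qed

\section{Harnack inequalities. Proof of Theorem \ref{thm.H}}\label{sec.H}

In all cases $\alpha\ge(n-p)/(p-1)$ and $\nu:=\alpha(2-p)-p>0$. We may assume that $k=u(x_0,T)>0$.

\medskip
\noindent\textbf{Step 1. Choice of a point.} We use a selection argument in the manner of Krylov and Safonov
(cf.\ \cite{DGV}), with the exponent matched to the barrier of Step 2. Put
\[
\rho=c_1\min\{R,(TM^{p-2})^{1/p}\},\qquad k_j=2^{\alpha j}k,\qquad\rho_j=2^{-j}\rho,\qquad\tau_j=k_j^{2-p}\rho_j^p .
\]
The times $\tau_j=2^{\nu j}\tau_0$ grow geometrically. So, if $k_j\le M$ and $c_1\le1/4$ is small enough,
\[
\sum_{i\le j}\tau_i\le C\tau_j\le CM^{2-p}\rho^p\le T/2,\qquad\sum_{i\le j}\rho_i\le R/2 .
\]
Start from $(x_0,t_0)=(x_0,T)$. Given $(x_j,t_j)$ with $u(x_j,t_j)\ge k_j$, consider the cylinder
$Q_j=B_{\rho_j}(x_j)\times(t_j-\tau_j,t_j]$. It lies in $B_{R/2}(x_0)\times(T/2,T]$. If it contains a point
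where $u\ge k_{j+1}$, call that point $(x_{j+1},t_{j+1})$ and continue. Since $u\le M$, the process stops at
some $j$, and then $u\le2^\alpha k_j$ in $Q_j$.

We rescale $Q_j$ to the unit cylinder and apply the H\"older estimate (W3) to $u/k_j$. This gives
$\rho'=c\rho_j$ such that
\[
u\ge k_j/2\qquad\text{in }\overline{B_{\rho'}(x_j)}\times[t_j-k_j^{2-p}\rho'^{\,p},\,t_j].
\]

\noindent\textbf{Step 2. The barrier.} Let $L=3R/\rho'$. The function
\[
\hat u(x,t)=k_j^{-1}\,u\big(x_j+\rho'x,\ t_j+k_j^{2-p}\rho'^{\,p}(t-1)\big)
\]
is a nonnegative solution on $\overline{B_L}\times[0,1]$, and $\hat u\ge1/2$ for $|x|\le1$. For $1\le|x|\le L$ put
\[
\phi(x)=c_2\int_{|x|}^L\xi^{-\alpha-1}(1+\xi^{-\nu})^q\rd\xi\ \le\ \frac{2^qc_2}\alpha\,|x|^{-\alpha}.
\]
Let $b=\alpha(p-1)+p-n\ge0$. Then $|x|^{n-1}|\nabla\phi|^{p-1}=c_2^{p-1}(|x|^{-b}+|x|^{-b-\nu})$, and
$n+b+\nu=\alpha$. It follows that
\[
\Delta_p\phi\ge c_2^{p-1}\nu\,|x|^{-\alpha}.
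\]
As $p-1<1$, we can choose $c_2$ so small that $\Delta_p\phi\ge s\phi$ and $\phi\le1/2$. Then $t^s\phi$ is a
subsolution in the annulus, and it lies below $\hat u$ on the parabolic boundary. By comparison,
$\hat u(x,1)\ge cL^{-\alpha}$ for $|x|\le L/2$. Since $B_R(x_0)\subset B_{3R/2}(x_j)$, we conclude that
\[
\inf_{B_R(x_0)}u(\cdot,t_j)\ge c\,k_j(\rho_j/R)^\alpha=c\,k\,(\rho/R)^\alpha .
\]
This is \eqref{harnack}.

\medskip
\noindent\textbf{Step 3. Optimality.} Let $p<p_c$, $R=M=1$ and $\rho<1$. Let $u$ solve the problem in $B_4$ with zero
boundary values and datum $\chi_{B_\rho}$. The function $(\rho/|x|)^\alpha$ is $p$-harmonic for $x\ne0$. By
comparison in $B_4\setminus B_\rho$, we get $\inf_{B_1}u(t)\le\rho^\alpha$ for all $t$. On the other hand, $1-u$
is a nonnegative solution with zero trace in $B_\rho$. So Theorem \ref{thm.wolff} gives $u(0,T)\ge1/2$ for
$T=c\rho^p$. Letting $\rho\to0$ shows that \eqref{harnack} fails with any smaller exponent. \qed

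\medskip
\noindent\textbf{Proof of Corollary \ref{cor.H}.} Theorem \ref{thm.main}(a) gives $u\le M:=C(t/\rho^p)^s$ in
$B_{4R}(x_0)\times[t,2t]$. So $u$ is continuous in $B_{4R}(x_0)\times(t,2t]$, by (W3). Now apply Theorem
\ref{thm.H} in this cylinder, noting that $M^{2-p}R^p/t=C(R/\rho)^p$. \qed

\section{Panorama and open problems}\label{sec.pan}

\begin{itemize}
\item[(I)] \textsl{Good range, $p>p_c$.} Points have positive capacity, so $\cT$ sees only the mass. Theorem
\ref{thm.main} reduces to the known $L^1$ theory.

\item[(II)] \textsl{Very fast range, $p\le p_c$.} Points have zero capacity, and $\cT$ depends on how the mass is
distributed. It determines, up to constants, the size of the solution, the time at which it becomes bounded,
and the minimal life time. The Harnack inequality has an absolute constant after that time. For $p=p_c$ we
obtain \eqref{harnack} for every $\alpha>n$, and we do not settle the endpoint.
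\end{itemize}

We point out three limitations. Lemma \ref{lem.max} and Section \ref{sec.wolff} use that the operator is
homogeneous and independent of time, so we do not know whether Theorem \ref{thm.main}(a) holds for the general
operators of \cite{DGV}. In \eqref{harnack}, the time at which the infimum is taken depends on the solution.
Finally, a two-sided estimate of $\inf_{B_R}u(t)$ in terms of the datum, parallel to Theorem \ref{thm.main},
remains open.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A1. Facts from potential theory}

We keep the notation $G$, $\Cp$, $[\nu]$ of Section \ref{sec.LSE}. Recall that $1/s+1/q=1$ and $p<n$.

\smallskip
\noindent(P1) (Maz'ya and Verbitsky \cite{MV}.) For every measure $\nu$ we have $[(G*\nu)^q\rd x]\le C[\nu]^q$.
The uniform constant follows from the qualitative statement that the left side is finite when $[\nu]$ is.
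Indeed, if $[\nu_k]\le1$ and $[(G*\nu_k)^q\rd x]\ge4^{kq}$, then $\sum2^{-k}\nu_k$ violates that statement.

\smallskip
\noindent(P2) (Muckenhoupt and Wheeden; see \cite[Theorem 3.6.2]{AH}.) Let
$\M\nu(x)=\sup_{\rho\le1/8}\rho^{p-n}\nu(B_\rho(x))$. Then $\|G*\nu\|_q\le C\|\M\nu\|_q$.

\smallskip
\noindent(P3) If $K$ is compact and $\|G*(\mu|_K)\|_q^q\le A^{q-1}\mu(K)$, then $\mu(K)\le A\Cp(K)$. Indeed, if
$f\ge0$ and $G*f\ge1$ on $K$, then $\mu(K)\le\int f\,G*(\mu|_K)\le\|f\|_sA^{1/s}\mu(K)^{1/q}$.

\smallskip
\noindent(P4) (See \cite[Chapters 1, 2 and 5]{AH}.) The kernel $G_R(x)=R^{p-n}G(x/R)$ increases with $R$. Hence
$\Cp_R(K)=R^{n-ps}\Cp(K/R)$ decreases with $R$. Also $\Cp_R\le C\Cp_{2R}$. Let $K$ be a nonempty compact subset of
a ball of radius $R$. If $p>p_c$, that is $ps>n$, then $\Cp_R(K)$ is comparable to $R^{n-ps}$. If $p<p_c$, then
\begin{equation}\label{iso}
c\,|K|^{1-1/r_c}\le\Cp_\infty(K)\le\Cp_R(K)\le C\Cp_\infty(K).
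\end{equation}

\subsection*{A2. Facts about weak solutions}

\noindent(W1) If $w_1$ and $w_2$ satisfy $\partial_tw-\Delta_pw\le f$, then so does $\max\{w_1,w_2\}$. To see this,
let $\Theta$ be a smooth convex approximation of the positive part, with $0\le\Theta'\le1$, and let $\psi\ge0$
be a test function. Test the two inequalities with $\Theta'(w_1-w_2)\psi$ and $(1-\Theta'(w_1-w_2))\psi$, using
Steklov averages, and add. The time derivatives combine into that of $w_2+\Theta(w_1-w_2)$. The term with
$\Theta''$ is nonnegative by the monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$, so it can be dropped. Finally let
$\Theta'\to\chi_{(0,\infty)}$.

\smallskip
\noindent(W2) (See \cite{DiB}.) The Dirichlet problem in a ball $B$, with zero lateral values and datum
$0\le v_0\in L^2(B)$, has a unique solution in $C([0,T];L^2(B))\cap L^p(0,T;W^{1,p}_0(B))$. It is nonnegative, its
mass does not increase, and its extension by zero is a subsolution. It lies below every nonnegative
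supersolution defined in a larger ball whose initial values are at least $v_0$.

\smallskip
\noindent(W3) Locally bounded solutions are continuous. Solutions in $B_1\times(-1,0]$ with $0\le u\le N$ have
a H\"older modulus of continuity in $B_{1/2}\times[-1/2,0]$ that depends only on $n$, $p$ and $N$
\cite[Chapter IV]{DiB}. A locally uniformly bounded sequence of solutions has a subsequence that converges locally
uniformly to a solution \cite{KL}.

\begin{thebibliography}{99}\small
\bibitem{AH} D. R. Adams, L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{BC} P. B\'enilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in
\emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.
\bibitem{BIV} M. Bonforte, R. G. Iagar, J. L. V\'azquez, Local smoothing effects, positivity, and Harnack
inequalities for the fast $p$-Laplacian equation, \emph{Adv. Math.} 224 (2010), 2151--2215; arXiv:0902.2750.
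\bibitem{BPQ} M.-E.-M. Boudaoud, A. de Pablo, F. Quir\'os, Fractional very fast diffusion equations in Lebesgue
spaces: well-posedness and smoothing effects, arXiv:2609.12703.
\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{DGV10} E. DiBenedetto, U. Gianazza, V. Vespri, Harnack type estimates and H\"older continuity for
non-negative solutions to certain sub-critically singular parabolic partial differential equations,
\emph{Manuscripta Math.} 131 (2010), 231--245.
\bibitem{DGV} E. DiBenedetto, U. Gianazza, V. Vespri, \emph{Harnack's Inequality for Degenerate and Singular
Parabolic Equations}, Springer, 2012.
\bibitem{DH} E. DiBenedetto, M. A. Herrero, Non-negative solutions of the evolution $p$-Laplacian equation.
Initial traces and Cauchy problem when $1<p<2$, \emph{Arch. Rational Mech. Anal.} 111 (1990), 225--290.
\bibitem{DMV} F. G. D\"uzg\"un, S. Mosconi, V. Vespri, Harnack and pointwise estimates for degenerate or singular
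parabolic equations, arXiv:1901.10594.
\bibitem{FV} S. Fornaro, V. Vespri, Harnack estimates for non-negative weak solutions of a class of singular
parabolic equations, \emph{Manuscripta Math.} 141 (2013), 85--103.
\bibitem{KL} T. Kilpel\"ainen, P. Lindqvist, On the Dirichlet boundary value problem for a degenerate parabolic
equation, \emph{SIAM J. Math. Anal.} 27 (1996), 661--683.
\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic
equations, \emph{Acta Math.} 172 (1994), 137--161.
\bibitem{LS} V. Liskevich, I. I. Skrypnik, Pointwise estimates for solutions of singular quasi-linear parabolic
equations, arXiv:1205.1443.
\bibitem{MV} V. G. Maz'ya, I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to
partial differential equations and Sobolev multipliers, \emph{Ark. Mat.} 33 (1995), 81--115.
\bibitem{PV} N. C. Phuc, I. E. Verbitsky, Quasilinear and Hessian equations of Lane--Emden type,
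\emph{Ann. of Math.} 168 (2008), 859--914.
\bibitem{P} M. Pierre, Nonlinear fast diffusion with measures as data, in \emph{Nonlinear Parabolic Equations:
Qualitative Properties of Solutions}, Pitman Res. Notes Math. 149, 1987, 179--188.
\bibitem{V} J. L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford Univ.
Press, 2006.
\end{thebibliography}

\end{document}
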